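\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,euscript,enumerate}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\dfn}{\textbf}
\newcommand{\cA}{\EuScript A}
\newcommand{\cB}{\EuScript B}
\newcommand{\cI}{\EuScript I}
\newcommand{\cM}{\EuScript M}
\newcommand{\cN}{\EuScript N}
\newcommand{\cV}{\EuScript V}
\newcommand{\sAb}{s\EuScript Ab}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Zr}{\widetilde{\mathbb Z}}
\newcommand{\Sp}{Sp^\Sigma}
\newcommand{\Si}{\Sigma^\infty}
\newcommand{\mM}{\underline{\cM}}
\newcommand{\ra}{\rightarrow}
\newcommand{\lra}{\longrightarrow}
\newcommand{\tens}{\otimes}
\newcommand{\iso}{\cong}
\newcommand{\ev}[1]{\langle #1\rangle}
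\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Seq}{Seq}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{Additive spectral enrichments from cosimplicial resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dugger and Shipley showed that a stable, additive, combinatorial model
category carries a canonical enrichment over symmetric spectra of
simplicial abelian groups, and that Quillen equivalences preserve it.
We give a short proof. The enrichment comes from taking suspension
spectra of cosimplicial resolutions and making them levelwise fibrant.
A single uniqueness statement gives independence of choices, Quillen
invariance, and agreement with the original construction.

The argument asks only that the underlying category be additive, and a
variant removes the combinatorial hypothesis as well.
\end{abstract}

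\maketitle
\tableofcontents

\section{Introduction}

Write $\cV=\Sp(\sAb)$ for the stable model category of symmetric
spectra in simplicial abelian groups. A \dfn{model enrichment} of a
model category $\cM$ gives each pair of objects a mapping object in
$\cV$, with strictly associative composition and with the expected
homotopy invariance. Such enrichments are compared by
\dfn{quasi-equivalences}, and the resulting classes form
$ME_0(\cM,\cV)$. The definitions are in Section~\ref{se:background}.

The main theorem of Dugger and Shipley \cite[Theorem 1.3]{DS} picks out
a canonical, Quillen invariant class in $ME_0(\cM,\cV)$ when $\cM$ is
stable, combinatorial, and additive. For them `additive' means that the
underlying category is additive and that additive cosimplicial
resolutions exist and are unique up to zig-zag. Their proof follows
\cite{D4}. It develops universal additive model categories, uses
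\cite{D2,D3} to present $\cM$ as a Bousfield localization of one of
them, stabilizes this by a second localization \cite{Ho2}, and then
compares different presentations.

None of those steps is needed. The category $c\cM$ of cosimplicial
objects is already enriched over $\sAb$, so symmetric spectra in $c\cM$
are enriched over $\cV$. Let $\Gamma X$ be a functorial cosimplicial
resolution of $X$; the functor $\Gamma$ need not be additive. Use the
small object argument to replace $\Si\Gamma X$ by a spectrum $EX$ whose
levels are Reedy fibrant. The enrichment is
\[ \sigma_\cM(X,Y)=\Hom(EX,EY). \]
There is nothing to localize, because the $n$th level of $\Si\Gamma X$
is already a resolution of the $n$-fold suspension of $X$.

\subsection{Statement of the results}
The following contains \cite[Theorem 1.3]{DS}.

\begin{thm}\label{th:main}
Each combinatorial model category $\cM$ with additive underlying
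category has a class $\sigma_\cM\in ME_0(\cM,\cV)$, independent of all
choices, with these properties.
\begin{enumerate}[(a)]
\item A Quillen equivalence $L\colon\cM\ra\cN$ between two such model
categories satisfies $L_*\sigma_\cM=\sigma_\cN$ and
$L^*\sigma_\cN=\sigma_\cM$.
\item If $\cM$ is a $\cV$-model category, then its enriched hom
represents $\sigma_\cM$.
\item If $\cM$ is stable, and additive in the sense of \cite{DS}, then
$\sigma_\cM$ is the class constructed there.
\end{enumerate}
\end{thm}

A small change in the construction gives more.

\begin{thm}\label{th:general}
The definition of $\sigma_\cM$ extends to all model categories with
additive underlying category, and properties (a) and (b) continue to
hold.
\end{thm}

This recovers the invariance of endomorphism rings
\cite[Proposition 1.4]{DS}, where non-combinatorial model categories
may occur in the zig-zag.

\begin{cor}\label{co:endo}
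Suppose $\cM$ and $\cN$ are joined by a zig-zag of Quillen equivalences
in which every underlying category is additive. If cofibrant-fibrant
objects $X\in\cM$ and $Y\in\cN$ correspond under the derived
equivalence, then $\sigma_\cM(X,X)$ and $\sigma_\cN(Y,Y)$ are weakly
equivalent ring objects of $\cV$.
\end{cor}

The comparison with enrichments over chain complexes in
\cite[Section 9]{DS} is a separate result, which we do not treat.

\begin{remark}
The ingredients have a long history. Cosimplicial resolutions are due to
Dwyer and Kan \cite{DK}; we follow the treatment in
\cite[Chapter 5]{Ho1}. Rezk, Schwede, and Shipley \cite{RSS} and Dugger
\cite{D1} use simplicial objects to obtain composable mapping spaces,
and observe that the Reedy structure satisfies part of SM7. Suspensions
of resolutions are used by Schwede and Shipley \cite{SS1} to build
mapping spectra, and by Lenhardt \cite{L} to enrich stable homotopy
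categories. Blumberg and Mandell \cite{BM} define spectral enrichments
by $n\mapsto\Map(X,\Sigma^nY)$ when suitable simplicial suspensions are
given. Spectra in general categories come from \cite{Ho2,SS2}, and
comparison by bimodules from \cite{SS2,D4}. What we add is the
observation that levelwise replacement in $\Sp(c\cM)$ suffices, together
with the uniqueness statement in Proposition~\ref{pr:unique}.
\end{remark}

\subsection{Organization of the paper}
Section~\ref{se:background} fixes definitions and recalls standard
constructions. Section~\ref{se:adapted} proves the uniqueness statement,
and Section~\ref{se:canonical} deduces Theorem~\ref{th:main}.
Section~\ref{se:general} is needed only for Theorem~\ref{th:general} and
its corollary.

\subsection{Notation and terminology}
Model categories are bicomplete and have functorial factorizations. The
cofibrant and fibrant replacement functors are $Q$ and $R$. A Quillen
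pair is named by its left adjoint. For $\cV$-model categories and
closed modules over a monoidal category see \cite[Chapter 4]{Ho1}. We
write $\square$ for the pushout product, and $\Z K$ and $\Zr K$ for the
free and reduced free simplicial abelian groups on $K$. Numbered
references to \cite{DS} follow its 2006 preprint.

\section{Enrichments, cosimplicial objects, and spectra}
\label{se:background}

This section collects the background material. We begin with the
definitions from \cite{D4} that enter the statement of the theorem.

\subsection{Model enrichments}
An \dfn{enrichment} of a category $\cI$ is a $\cV$-category $\tau$ with
the same objects, together with a functor from $\cI$ to the underlying
category of $\tau$ that is the identity on objects. Suppose $\cI$ is a
model category. Then $\tau$ is a \dfn{model enrichment} if, for
cofibrant $x$ and fibrant $y$, the functors $\tau(x,-)$ and $\tau(-,y)$
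preserve weak equivalences between fibrant objects and between cofibrant
objects, respectively.

A \dfn{quasi-equivalence} between model enrichments $\tau$ and $\tau'$
is a $\tau$--$\tau'$ bimodule $W$ with maps from the unit of $\cV$ to
each $W(x,x)$, compatible with the morphisms of $\cI$. The maps
\[ \tau(x,y)\lra W(x,y)\longleftarrow\tau'(x,y) \]
obtained by acting on these base points must be weak equivalences for
cofibrant $x$ and fibrant $y$. Quasi-equivalences generate an
equivalence relation, whose classes form $ME_0(\cI,\cV)$.

For a functor $H$ into $\cI$, put $H^*\tau(x,y)=\tau(Hx,Hy)$. Given a
Quillen pair $L\colon\cM\rightleftarrows\cN\colon U$, the maps $L^*$ and
$L_*$ on $ME_0$ are by definition those induced by $(RLQ)^*$ and
$(QUR)^*$.

\subsection{Weak $\sAb$-model categories}
Let $\cA$ be a model category that is a closed $\sAb$-module, with
enriched hom $\Map$. We call $\cA$ a \dfn{weak $\sAb$-model category}
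if the following part of SM7 holds:
\begin{quote}
for cofibrations $i$ in $\cA$ and $k$ in $\sAb$, the map
$i\mathbin\square k$ is a cofibration, and it is trivial when $i$ is.
\end{quote}
Then $\Sigma=(-)\tens\Zr S^1$ is a left Quillen functor. By adjointness,
$\Map(-,P)$ takes trivial cofibrations to trivial fibrations when $P$ is
fibrant, and $\Map(B,-)$ preserves trivial fibrations when $B$ is
cofibrant. Ken Brown's lemma \cite[1.1.12]{Ho1} now shows that
$\Map(B,P)$ is invariant under weak equivalences of cofibrant objects
$B$ and of fibrant objects $P$.

\subsection{Cosimplicial objects}
Give $c\cM$ the Reedy model structure \cite[Chapter 15]{Hi}. Weak
equivalences are degreewise, and a map is a (trivial) cofibration
exactly when its relative latching maps are. Cofibrant and fibrant
objects are degreewise cofibrant and fibrant. The constant functor $c$
is right adjoint to $B\mapsto B^0$ and preserves fibrant objects. If
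$\cM$ is combinatorial then so is $c\cM$ \cite[15.6.27]{Hi}.

Now let the underlying category of $\cM$ be additive. For $B\in c\cM$
the functor $Y\mapsto\cM(B^\bullet,Y)$ takes values in $\sAb$, and it
has a left adjoint $C\mapsto B\ev{C}$ given by a coend. One has
$B\ev{\Z\Delta^n}=B^n$, and $B\ev{\Z\partial\Delta^n}$ is the $n$th
latching object. In this way $c\cM$ is equivalent to the category of
left adjoint functors $\sAb\ra\cM$. The formula
\[ (B\tens C)\ev{D}=B\ev{C\tens D} \]
therefore defines an action of $\sAb$ on $c\cM$. It is closed, with
$\Map(B,P)_m=c\cM(B\tens\Z\Delta^m,P)$ and with $(P^C)^n$ the power of
$P^n$ by the abelian group $C_n$.

\begin{lemma}
With this action, $c\cM$ is a weak $\sAb$-model category.
\end{lemma}

\begin{proof}
Let $i\colon B\ra B'$ be a Reedy cofibration and $K\subseteq K'$ an
inclusion of simplicial sets. Attaching the nondegenerate simplices of
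$K'$ that are not in $K$ exhibits
\[ B\ev{\Z K'}\amalg_{B\ev{\Z K}}B'\ev{\Z K}\lra B'\ev{\Z K'} \]
as a transfinite composite of pushouts of relative latching maps of $i$.
So this map is a cofibration, trivial if $i$ is (compare
\cite[5.4.1]{Ho1}). For the inclusion of the boundary in
$\Delta^m\times\Delta^n$, it is the $n$th relative latching map of
$i\mathbin\square(\Z\partial\Delta^m\ra\Z\Delta^m)$. This suffices,
since the maps $\Z\partial\Delta^m\ra\Z\Delta^m$ generate the
cofibrations of $\sAb$.
\end{proof}

\subsection{Symmetric spectra}
Let $\cA$ be a weak $\sAb$-model category, and let $\Sp(\cA)$ be the
category of symmetric spectra in $\cA$ with respect to $\Zr S^1$. We put
no model structure on it, and use only the following categorical facts
from \cite[Section 7]{Ho2}.

The category $\Sp(\cA)$ is a closed $\cV$-module; we write $\Hom$ for
its enriched hom. Limits and colimits are levelwise. Evaluation at level
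$m$ has a left adjoint $F_m$, and $(F_mB)_n$ is a finite sum of copies
of $\Sigma^{n-m}B$ (zero if $n<m$). For $\Si=F_0$ one has
$(\Si B)_n=\Sigma^nB$. There are natural isomorphisms
\[ \Hom(F_mB,T)_n\iso\Map(B,T_{m+n}). \tag{$*$} \]
Finally, an adjunction $\cA\rightleftarrows\cB$ whose left adjoint
$\Phi$ is an $\sAb$-module functor prolongs levelwise to a
$\cV$-adjunction on spectra, with $\Phi\Si\iso\Si\Phi$.

About the model structure on $\cV$ itself we need the following
\cite[Section 8]{Ho2}. Level equivalences are weak equivalences, each
$F_n\colon\sAb\ra\cV$ is left Quillen, and the canonical map from
$F_n\Zr S^n$ to the unit $F_0\Z$ is a weak equivalence.

\section{Adapted enrichments}\label{se:adapted}

In this section $\cA$ is a combinatorial weak $\sAb$-model category and
$\cI$ is any model category. Call a functor $A\colon\cI\ra\cA$
\dfn{admissible} if it preserves weak equivalences and has cofibrant
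values. We will attach to each such $A$ a class in $ME_0(\cI,\cV)$.

\begin{defn}
A \dfn{fibrant approximation} of $A$ is a functor
$T\colon\cI\ra\Sp(\cA)$ with levelwise fibrant values, together with a
natural level equivalence $u\colon\Si A\ra T$.

An enrichment $\tau$ of $\cI$ is \dfn{adapted} to $A$ if some fibrant
approximation $T$ extends to a $\cV$-functor $\tau\ra\Sp(\cA)$ for
which
\[ \tau(x,y)\lra\Hom(Tx,Ty)\xrightarrow{\ u^*\ }\Hom(\Si Ax,Ty) \]
is a weak equivalence for all $x$ and $y$.
\end{defn}

\begin{lemma}\label{le:invariant}
For cofibrant $B\in\cA$ and a fibrant approximation $T$, each of the
following induces a level equivalence on $\Hom(\Si B,Ty)$: a weak
equivalence of cofibrant objects $B'\ra B$, a weak equivalence
$y\ra y'$, and a map of fibrant approximations $T\ra T'$ under $\Si A$.
\end{lemma}

\begin{proof}
By $(*)$ the $n$th level is $\Map(B,(Ty)_n)$, and $(Ty)_n$ is fibrant.
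The maps $(Ty)_n\ra(Ty')_n$ and $(Ty)_n\ra(T'y)_n$ are weak
equivalences, by two-out-of-three and because $\Sigma^nA$ preserves weak
equivalences. Now use the homotopy invariance of $\Map$.
\end{proof}

The next lemma is the only place where $\cA$ needs to be combinatorial.

\begin{lemma}\label{le:factor}
Given finitely many fibrant approximations of $A$, possibly none, there
is a fibrant approximation $E$ that maps to each of them under $\Si A$
and has the following property. For every fibrant approximation $T$ and
all $x,y\in\cI$, the map
\[ u^*\colon\Hom(Ex,Ty)\lra\Hom(\Si Ax,Ty) \]
is a level equivalence.
\end{lemma}

\begin{proof}
Let $T'$ be the product of the given approximations. Apply the small
object argument to $\Si A\ra T'$, using the maps $F_mk$ with $m\geq0$
and $k$ a generating trivial cofibration of $\cA$. This gives a natural
factorization $\Si A\ra E\ra T'$ in which the first map $u$ is a
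transfinite composite of pushouts of such maps and the second is a level
fibration. So $E$ is levelwise fibrant. Since $\Sigma$ is left Quillen,
each $F_mk$ is a level trivial cofibration, and hence so is $u$. Thus
$E$ is a fibrant approximation.

By $(*)$ the $n$th level of $\Hom(F_mk,Ty)$ is $\Map(k,(Ty)_{m+n})$,
which is a trivial fibration. The map $u^*$ is the limit of a
transfinite tower of pullbacks of these maps, so it is a level trivial
fibration.
\end{proof}

\begin{prop}\label{pr:unique}
Enrichments adapted to an admissible functor $A$ exist. They are all
model enrichments, and they all represent the same class
$[A]\in ME_0(\cI,\cV)$.
\end{prop}

\begin{proof}
For any $E$ as in Lemma~\ref{le:factor}, the enrichment
$\epsilon(x,y)=\Hom(Ex,Ey)$ is adapted to $A$: take $T=E$. If $\tau$ is
adapted by means of $T$, then $\tau(x,y)$ is naturally weakly equivalent
to $\Hom(\Si Ax,Ty)$. By Lemma~\ref{le:invariant} it preserves weak
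equivalences in both variables, so it is a model enrichment.

Suppose $\tau$ and $\tau'$ are adapted by means of $T$ and $T'$. Choose
$E$ as in Lemma~\ref{le:factor} with maps to both. By symmetry it is
enough to find a quasi-equivalence between $\tau$ and $\epsilon$. Put
$W(x,y)=\Hom(Ex,Ty)$. This is a $\tau$--$\epsilon$ bimodule, with
$\tau$ acting through the $\cV$-functor $T$, and it is pointed by the
natural maps $Ex\ra Tx$. The map
\[ u^*\colon W(x,y)\lra\Hom(\Si Ax,Ty) \]
is a level equivalence. Its composite with $\tau(x,y)\ra W(x,y)$ is the
weak equivalence in the definition of `adapted'. Its composite with
$\epsilon(x,y)\ra W(x,y)$ factors as
\[ \Hom(Ex,Ey)\lra\Hom(\Si Ax,Ey)\lra\Hom(\Si Ax,Ty), \]
and these are level equivalences by Lemmas~\ref{le:factor} and
\ref{le:invariant}. So both maps into $W(x,y)$ are weak equivalences.
\end{proof}

\begin{prop}\label{pr:rules}
Let $A\colon\cI\ra\cA$ be admissible.
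\begin{enumerate}[(a)]
\item If $A'\ra A$ is a natural weak equivalence of admissible functors,
then $[A']=[A]$.
\item If $H\colon\cI'\ra\cI$ preserves weak equivalences and $\tau$ is
adapted to $A$, then $H^*\tau$ is adapted to $AH$.
\item Let $\Phi\colon\cA\rightleftarrows\cB\colon\Psi$ be a Quillen
pair, with $\cB$ satisfying the same hypotheses as $\cA$ and $\Phi$ an
$\sAb$-module functor. Assume that every weak equivalence
$\Phi B\ra P$, with $B$ cofibrant and $P$ fibrant, has a weak
equivalence as its adjoint $B\ra\Psi P$. Then $[\Phi A]=[A]$.
\end{enumerate}
\end{prop}

\begin{proof}
In (a), a fibrant approximation of $A$ is also one of $A'$. By
Lemma~\ref{le:invariant}, an enrichment adapted to $A$ is then adapted
to $A'$. For (b), compose the fibrant approximation with $H$.

In (c), the functor $\Phi A$ is admissible by Ken Brown's lemma. Let
$\tau$ be adapted to $\Phi A$ by means of $T$. Then $\Psi T$ has
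levelwise fibrant values and is a $\cV$-functor on $\tau$. The adjoint
$\Si A\ra\Psi T$ of $\Si\Phi A\ra T$ is a level equivalence, by the
hypothesis applied to $B=\Sigma^nAx$. The adjunction isomorphism
\[ \Hom(\Si Ax,\Psi Ty)\iso\Hom(\Si\Phi Ax,Ty) \]
identifies the two maps out of $\tau(x,y)$. So $\tau$ is adapted to $A$
by means of $\Psi T$.
\end{proof}

\section{The canonical enrichment}\label{se:canonical}

We now apply the previous section with $\cA=c\cM$, where $\cM$ is
combinatorial with additive underlying category. Let
$\Gamma=Qc\colon\cM\ra c\cM$, with $Q$ the Reedy cofibrant replacement.
This is admissible, and we define
\[ \sigma_\cM=[\Gamma]. \]

\begin{lemma}\label{le:frames}
Suppose $H\colon\cI\ra\cM$ preserves weak equivalences,
$A\colon\cI\ra c\cM$ is admissible, and there is a natural weak
equivalence $A\ra cH$. Then $[A]=[\Gamma H]$.
\end{lemma}

\begin{proof}
Apply Proposition~\ref{pr:rules}(a) to $A\leftarrow QA\ra QcH=\Gamma H$.
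\end{proof}

Taking $H$ to be the identity shows that any other functorial
cosimplicial resolution gives the same class as $\Gamma$. Together with
Proposition~\ref{pr:unique}, this shows that $\sigma_\cM$ depends on no
choices.

\begin{proof}[Proof of Theorem~\ref{th:main}(a)]
Let $U$ be the right adjoint of $L$, and apply both functors degreewise
to cosimplicial objects. As $L$ is a left adjoint we have
$(LB)\ev{C}\iso L(B\ev{C})$. So $L\colon c\cM\ra c\cN$ is an
$\sAb$-module functor and preserves latching objects; in particular it
is left Quillen. It satisfies the hypothesis of
Proposition~\ref{pr:rules}(c), because this can be checked degreewise
and $L$ is a Quillen equivalence.

The natural maps
\[ L\Gamma Q\ra cLQ\ra cRLQ\qquad\text{and}\qquad
   L\Gamma QUR\ra cLQUR\ra cR \]
are degreewise weak equivalences. Indeed, $L$ preserves weak
equivalences between cofibrant objects, and $LQUR\ra R$ is the derived
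counit. We obtain
\begin{align*}
L^*\sigma_\cN&=[\Gamma RLQ]=[L\Gamma Q]=[\Gamma Q]=[\Gamma]=\sigma_\cM,\\
L_*\sigma_\cM&=[\Gamma QUR]=[L\Gamma QUR]=[\Gamma R]=[\Gamma]=\sigma_\cN.
\end{align*}
In each line the first and fourth equalities are parts (b) and (a) of
Proposition~\ref{pr:rules}. The two between them are part (c) and
Lemma~\ref{le:frames}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(b)]
Write $\mM$ for the enriched hom. Restricting the action along
$F_0\colon\sAb\ra\cV$ makes $\cM$ an $\sAb$-model category, so
Section~\ref{se:adapted} also applies with $\cA=\cM$. The functor
$H=RQ\colon\cM\ra\cM$ is admissible. The bimodules $\mM(QX,Y)$ and
$\mM(QX,RQY)$ give quasi-equivalences from $\mM$ to $Q^*\mM$ to
$H^*\mM$, by SM7. It therefore suffices to show that $H^*\mM$ is adapted
to $H$ and that $[H]=[\Gamma]$.

By the Yoneda lemma in each level, a spectrum $T\in\Sp(\cM)$ amounts to
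an $\sAb$-functor $\cM^{op}\ra\cV$ with representable levels, namely
$B\mapsto\Hom(\Si B,T)$. Under this correspondence $\Hom(T,T')$ is the
$\cV$-object of natural transformations. The $n$th level of
$B\mapsto\mM(B,Y)$ is represented by the cotensor $Y^{F_n\Z}$. So there
is a spectrum $GY$ with
\[ (GY)_n=Y^{F_n\Z}\qquad\text{and}\qquad\Hom(\Si B,GY)\iso\mM(B,Y), \]
and composition in $\mM$ makes $G$ a $\cV$-functor. The identity of $Y$
corresponds to a natural map $u\colon\Si Y\ra GY$. By the unit law, the
composite
\[ \mM(X,Y)\lra\Hom(GX,GY)\xrightarrow{\ u^*\ }\Hom(\Si X,GY)\iso\mM(X,Y) \]
is the identity.

Let $Y$ be cofibrant-fibrant. Then $GY$ is levelwise fibrant, and
$u_n\colon\Sigma^nY\ra Y^{F_n\Z}$ is adjoint to the canonical map
$Y\tens F_n\Zr S^n\ra Y$. That map is a weak equivalence for every
cofibrant $Y$. It follows that the left Quillen functors $\Sigma^n$ and
$(-)\tens F_n\Z$ induce inverse equivalences of the homotopy category.
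Hence $(-)\tens F_n\Z$ is a Quillen equivalence, and $u_n$ is a weak
equivalence. Thus $GH$ is a fibrant approximation of $H$, and $H^*\mM$
is adapted to $H$ by means of it.

Next define $\Phi\colon\cM\ra c\cM$ by $(\Phi X)\ev{C}=X\tens C$. This
is an $\sAb$-module functor, and its right adjoint $\Psi$ is
totalization. By SM7 it is left Quillen, and $\Phi X\ra cX$ is a weak
equivalence for cofibrant $X$. Since $(\Phi X)^0\iso X$, the functor
$\Psi c$ is isomorphic to the identity.

Suppose $\Phi X\ra P$ is a weak equivalence with $X$ cofibrant and $P$
fibrant. All cosimplicial operators of $P$ are then weak equivalences,
so $P\ra c(P^0)$ is a weak equivalence between fibrant objects. Applying
$\Psi$ gives a weak equivalence $\Psi P\ra P^0$. The composite
$X\ra\Psi P\ra P^0$ is the degree zero part of $\Phi X\ra P$, so
$X\ra\Psi P$ is a weak equivalence. Now Proposition~\ref{pr:rules}(c),
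Lemma~\ref{le:frames}, and the zig-zag
$\Gamma H\leftarrow\Gamma Q\ra\Gamma$ give
\[ [H]=[\Phi H]=[\Gamma H]=[\Gamma].\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(c)]
The class in \cite[Section 8]{DS} is defined by transporting the
enriched hom of a certain $\cV$-model category to $\cM$, along two
Quillen equivalences. The three model categories involved are
combinatorial and have additive underlying categories. By (a) and (b),
any class obtained in this way equals $\sigma_\cM$.
\end{proof}

\begin{remark}
Stability played no part in the proof; its role is to make the mapping
spectra into $\Omega$-spectra. In fact $\Sigma^n\Gamma Y$ is a
resolution of the $n$-fold suspension of $Y$ \cite[Section 5.7]{Ho1}.
Writing $P=(EY)_n$, we therefore have
\[ \Hom(EX,EY)_n\simeq\Map(\Gamma X,P)\simeq\Map(\Gamma X,c(P^0))
   =\cM((\Gamma X)^\bullet,P^0). \]
This is the usual function complex from $X$ to that suspension. The
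adjoint structure maps are induced by suspension, which is an
equivalence when $\cM$ is stable.
\end{remark}

\section{Non-combinatorial model categories}\label{se:general}

Now let $\cA$ be any weak $\sAb$-model category. The small object
argument may fail to converge. We will instead keep the sequence of its
stages, regarded as an ind-object.

Let $\Seq(\cA)$ be the $\cV$-category whose objects are sequences
$T(0)\ra T(1)\ra\cdots$ in $\Sp(\cA)$, with
\[ \Hom(E,T)=\lim_j\,\colim_l\,\Hom(E(j),T(l)). \]
The usual composition of ind-maps is defined because the product in
$\cV$ preserves colimits in each variable. Spectra are included as
constant sequences, and $\cV$-adjunctions extend termwise. By a
\dfn{map of sequences} we mean a strictly commuting ladder.

\begin{defn}
In this section, a \dfn{fibrant approximation} of an admissible functor
$A$ is a functor $T$ from $\cI$ to sequences and their maps, with a
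natural map $u\colon\Si A\ra T(0)$ and natural factorizations
\[ T(j)_n\lra P(j,n)\lra T(j+1)_n\qquad(j,n\geq0) \]
of the transition maps. We require that $P(j,n)$ have fibrant values and
that $\Sigma^nA\ra P(j,n)$ be a weak equivalence. \dfn{Adapted}
enrichments are defined as before, with $\Seq(\cA)$ in place of
$\Sp(\cA)$.
\end{defn}

A fibrant approximation in the earlier sense gives one in the new sense,
by taking a constant sequence.

\begin{lemma}\label{le:sequences}
Lemmas~\ref{le:invariant} and \ref{le:factor} hold with this definition.
\end{lemma}

\begin{proof}
By cofinality,
\[ \Hom(\Si B,Ty)_n\iso\colim_j\Map(B,P(j,n)y). \]
Sequential colimits in $\sAb$ preserve weak equivalences, so the first
two cases of Lemma~\ref{le:invariant} follow as before. A map $T\ra T'$
under $\Si A$ acts on this colimit through the composites
\[ P(j,n)\ra T(j+1)_n\ra T'(j+1)_n\ra P'(j+1,n). \]
These are maps under $\Sigma^nA$, hence weak equivalences between
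fibrant objects. This gives the third case.

For Lemma~\ref{le:factor}, let $T'$ be the product of the given
approximations and $P'(j,n)$ the product of their fibrant objects. We
build natural maps $E(j)\ra T'(j)$ inductively, starting from
$E(0)=\Si A$. Factor $E(j)_n\ra T'(j)_n\ra P'(j,n)$ functorially as a
trivial cofibration $k_{j,n}\colon E(j)_n\ra N(j,n)$ followed by a
fibration. Define $E(j+1)$ as the pushout of
\[ E(j)\longleftarrow\bigoplus_nF_n\bigl(E(j)_n\bigr)
   \xrightarrow{\ \bigoplus F_nk_{j,n}\ }\bigoplus_nF_nN(j,n). \]
The maps $N(j,n)\ra P'(j,n)\ra T'(j+1)_n$ extend $E(j)\ra T'(j+1)$ over
$E(j+1)$. Each $E(j)\ra E(j+1)$ is a level trivial cofibration, and at
level $n$ it factors through $k_{j,n}$, whose target is fibrant. So $E$
is a fibrant approximation.

Let $T$ be any fibrant approximation, with fibrant objects $P(l,n)$.
Sequential colimits commute with pullbacks in $\sAb$. Therefore the
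$q$th level of $\Hom(E(j+1)x,Ty)\ra\Hom(E(j)x,Ty)$ is a pullback of the
map
\[ \colim_l\prod_n\Map\bigl(k_{j,n}x,\,T(l)_{n+q}\,y\bigr)\iso
   \colim_l\prod_n\Map\bigl(k_{j,n}x,\,P(l,n+q)y\bigr). \]
The right side is a sequential colimit of products of trivial fibrations
in $\sAb$, so it is a trivial fibration. Passing to the limit over $j$
shows that $u^*\colon\Hom(Ex,Ty)\ra\Hom(\Si Ax,Ty)$ is a level trivial
fibration.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:general}]
The proofs of Propositions~\ref{pr:unique} and \ref{pr:rules}(a),(b) use
only the two lemmas just re-established. In
Proposition~\ref{pr:rules}(c), apply $\Psi$ termwise to $T$. The objects
$\Psi P(j,n)$ are fibrant, and $\Sigma^nA\ra\Psi P(j,n)$ is a weak
equivalence by hypothesis. So $\Psi T$ is a fibrant approximation, and
the rest of that proof is unchanged.

We may thus define $\sigma_\cM=[\Gamma]$. The proofs of
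Lemma~\ref{le:frames} and Theorem~\ref{th:main}(a),(b) used the
combinatorial hypothesis only through these propositions, so they apply
as written. When $\cM$ is combinatorial, an enrichment adapted in the
old sense is adapted in the new one, so the two definitions of
$\sigma_\cM$ agree.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:endo}]
We use the two facts that make these endomorphism rings well defined in
the first place \cite[Corollaries 3.6 and 3.7]{D4}. Up to weak
equivalence of ring objects, the ring $\tau(X,X)$ of a cofibrant-fibrant
object depends only on the class of the model enrichment $\tau$, and
only on the homotopy type of $X$. They apply because $\cV$ is
combinatorial, has cofibrant unit, and satisfies the monoid axiom
\cite{S}.

For a single Quillen equivalence $L\colon\cM\ra\cN$, the equality
$\sigma_\cM=L^*\sigma_\cN$ then gives
$\sigma_\cM(X,X)\simeq\sigma_\cN(RLQX,RLQX)$. Apply this at each step of
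the zig-zag.
\end{proof}

\begin{remark}
Additivity was used only to make $\sAb$ act on $c\cM$. For any pointed
$\cM$, pointed simplicial sets act on $c\cM$ by the same formula, with
smash products in place of tensor products. The same proofs then give a
canonical, Quillen invariant class of enrichments over ordinary
symmetric spectra. This removes the combinatorial hypothesis from the
main theorem of \cite{D4}, a problem raised in the introduction to that
paper.
\end{remark}

\begin{thebibliography}{RSS}

\bibitem[BM]{BM} A. J. Blumberg and M. A. Mandell, \emph{Localization
for $THH(ku)$ and the topological Hochschild and cyclic homology of
Waldhausen categories}, arXiv:1111.4003.

\bibitem[D1]{D1} D. Dugger, \emph{Replacing model categories with
simplicial ones}, Trans. Amer. Math. Soc. {\bf 353} (2001), 5003--5027.

\bibitem[D2]{D2} D. Dugger, \emph{Universal homotopy theories}, Adv.
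Math. {\bf 164} (2001), 144--176.

\bibitem[D3]{D3} D. Dugger, \emph{Combinatorial model categories have
presentations}, Adv. Math. {\bf 164} (2001), 177--201.

\bibitem[D4]{D4} D. Dugger, \emph{Spectral enrichments of model
categories}, Homology Homotopy Appl. {\bf 8} (2006), no. 1, 1--30.

\bibitem[DS]{DS} D. Dugger and B. Shipley, \emph{Enriched model
categories and an application to additive endomorphism spectra}, Theory
Appl. Categ. {\bf 18} (2007), 400--439; arXiv:math/0602107.

\bibitem[DK]{DK} W. G. Dwyer and D. M. Kan, \emph{Function complexes in
homotopical algebra}, Topology {\bf 19} (1980), 427--440.

\bibitem[Hi]{Hi} P. Hirschhorn, \emph{Model categories and their
localizations}, Math. Surveys Monogr. {\bf 99}, Amer. Math. Soc., 2003.

\bibitem[Ho1]{Ho1} M. Hovey, \emph{Model categories}, Math. Surveys
Monogr. {\bf 63}, Amer. Math. Soc., 1999.

\bibitem[Ho2]{Ho2} M. Hovey, \emph{Spectra and symmetric spectra in
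general model categories}, J. Pure Appl. Algebra {\bf 165} (2001),
63--127.

\bibitem[L]{L} F. Lenhardt, \emph{Stable frames in model categories},
arXiv:1002.2837.

\bibitem[RSS]{RSS} C. Rezk, S. Schwede, and B. Shipley, \emph{Simplicial
structures on model categories and functors}, Amer. J. Math. {\bf 123}
(2001), 551--575.

\bibitem[SS1]{SS1} S. Schwede and B. Shipley, \emph{A uniqueness theorem
for stable homotopy theory}, Math. Z. {\bf 239} (2002), 803--828.

\bibitem[SS2]{SS2} S. Schwede and B. Shipley, \emph{Stable model
categories are categories of modules}, Topology {\bf 42} (2003),
103--153.

\bibitem[S]{S} B. Shipley, \emph{$H\Z$-algebra spectra are differential
graded algebras}, Amer. J. Math. {\bf 129} (2007), 351--379.

\end{thebibliography}

\end{document}
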